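\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bk}{\bm{k}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the existence of genuinely two-dimensional vector rogue waves in coupled nonlinear Schr\"odinger equations with distributed coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct exact vector rogue waves of the two-dimensional coupled nonlinear Schr\"odinger equations with distributed diffraction, nonlinearity and gain, whose total intensity has an isolated extremum in the transverse plane. They come from a superposition rule: any two solutions of the focusing one-dimensional equation, placed at right angles, combine into an exact four-component solution whose intensity is the sum of the two intensities. The rule gives crossed rogue waves of arbitrary order. We also obtain dark crossed rogue waves, one of which is black at a single point. Further, we show that every rational solution with a nondegenerate denominator is either a line wave or a right-angled cross, and we find the necessary and sufficient constraint on the coefficients for each type. A cross needs at least four components, so our construction is optimal in this class.
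\end{abstract}

\section{Introduction}
Rogue waves (RWs) are large, short-lived excitations that grow out of a uniform background and return to it. Their standard models are the Peregrine solution of the nonlinear Schr\"odinger (NLS) equation \cite{pere} and its higher-order versions \cite{akh,gll}. Coupled NLS equations of Manakov type \cite{mana} have a richer family, which includes vector RWs of several shapes \cite{gl,bar1} and dark RWs in defocusing media \cite{bar2}. In one transverse dimension these are now known at high orders and for any number of components \cite{zly,yy,dll}.

Bulk media have two transverse dimensions and their properties often vary along the beam. They are described by the variable coefficients NLS (vcNLS) equation, which is not integrable in two dimensions even when the coefficients are constant. Its exact RWs are usually found by a similarity transformation to a one-dimensional equation \cite{yka,de}. Manikandan, Senthilvelan and Kraenkel \cite{msk} reduced the two-dimensional two coupled vcNLS equations to the Manakov system in this way. Under a constraint on the coefficients they obtained two types of bright vector RWs and a dark one.

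These solutions are \emph{line} RWs: the intensity depends on one linear combination of the transverse coordinates. A higher-order seed does not change this. The recent lifting method of Kaptsov \cite{kap} produces transverse phase patterns with the help of a tailored potential, but the intensity is again one-dimensional. Coppini and Santini \cite{cs} have described RWs with true transverse structure, at leading order in a quasi one-dimensional approximation. Exact intersecting RWs are known for integrable models such as the Davey--Stewartson equation \cite{oy}. To the best of our knowledge, no exact RW with a two-dimensional total intensity has been reported for isotropic diffraction and a local Kerr nonlinearity without an external potential. Nor has it been settled whether the line shape and the constraint of \cite{msk} are forced by the equations or only by the method.

In this work we address both points for the $N$ coupled vcNLS equations. We prove that any two solutions of the focusing NLS equation can be superposed at right angles into an exact solution with $N=4$. This gives \emph{crossed} RWs of all orders, under the same constraint as in \cite{msk}. We give the fundamental crossed RW in closed form for both signs of the nonlinearity. With $N=3$ we obtain a RW on a soliton stripe, two of whose components are localized in all three coordinates relative to the stripe.

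We then classify the rational solutions, without assuming a similarity form or any relation among the coefficients. Under a nondegeneracy condition on the denominator, only lines and right-angled crosses occur, and crosses require $N\ge4$. For the two coupled equations of \cite{msk}, this shows that the line shape is forced. Their constraint is not, and we determine the more general one that is both necessary and sufficient.

The paper is arranged in the following way. Section 2 contains the model, the superposition rule and the explicit solutions. Section 3 describes the bright crossed RWs for four diffraction profiles, and Section 4 the dark ones. Section 5 proves the classification. Section 6 concludes.

\section{Model and RW solutions of two-dimensional coupled vcNLS equations}
Mutually incoherent beams in a longitudinally inhomogeneous Kerr medium obey
\begin{equation}\label{model}
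i\psi_{jz}+\frac{\beta(z)}{2}(\psi_{jxx}+\psi_{jyy})+R(z)\sum_{k=1}^{N}|\psi_k|^2\psi_j=i\gamma(z)\psi_j,\qquad j=1,\dots,N .
\end{equation}
The diffraction $\beta$, the nonlinearity $R$ and the gain $\gamma$ are real analytic. The case $N=2$ is the model of \cite{msk}. We write $\bx=(x,y)$ and
\[
M(z)=\int_0^z\beta\,dz',\qquad G(z)=\int_0^z\gamma\,dz',\qquad t=M(z)/2 .
\]
Throughout, $\epsilon=1$ denotes a focusing medium and $\epsilon=-1$ a defocusing one.

\subsection{Similarity transformation}
Let $X$ be linear in $\bx$. The substitution
\begin{equation}\label{sim}
\psi_j=\rho(z)\,U_j\,\exp[i\phi(\bx,z)],
\end{equation}
with $U_j=U_j(X,Z)$, turns (\ref{model}) into the Manakov system
\begin{equation}\label{man1}
iU_Z+U_{XX}+2\epsilon|U|^2U=0,\qquad |U|^2=\sum_j|U_j|^2,
\end{equation}
provided that
\begin{equation}\label{pdes}
\begin{gathered}
\phi_z+\frac\beta2|\nabla\phi|^2=0,\qquad \frac{\rho_z}{\rho}+\frac\beta2\Delta\phi=\gamma,\qquad X_z+\beta\nabla\phi\cdot\nabla X=0,\\
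Z_z=\frac\beta2|\nabla X|^2,\qquad R\rho^2=\epsilon\beta|\nabla X|^2 .
\end{gathered}
\end{equation}
Let $S$ be a constant real symmetric $2\times2$ matrix, which describes the initial wavefront curvature. Put $\Lambda=I+tS$ and consider the range of $z$ in which $\Lambda$ is positive definite. Since $(\Lambda^{-1})_t=-S\Lambda^{-2}$ and $(t\Lambda^{-1})_t=\Lambda^{-2}$, the first four equations are solved by
\begin{equation}\label{vars}
\phi=\tfrac14\bx\cdot S\Lambda^{-1}\bx,\qquad \rho=\frac{\rho_0\e^{G}}{\sqrt{\det\Lambda}},\qquad X=\bq\cdot\Lambda^{-1}\bx,\qquad Z=t\,\bq\cdot\Lambda^{-1}\bq-Z_0,
\end{equation}
where $\bq\ne0$, $\rho_0>0$ and $Z_0$ are constants. The fifth equation is the constraint
\begin{equation}\label{cgen}
R(z)=\epsilon\rho_0^{-2}\,\beta(z)\,\e^{-2G(z)}\,\det\Lambda\;|\Lambda^{-1}\bq|^2 .
\end{equation}
If $\bq$ is not an eigenvector of $S$, the crest rotates as it propagates. Transformations with anisotropic phases are familiar for scalar equations \cite{yka}. The new point about (\ref{cgen}) will be its necessity.

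For $S=-2a_0I$, Eq. (\ref{cgen}) becomes the constraint of \cite{msk},
\begin{equation}\label{ciso}
R(z)=\epsilon\rho_0^{-2}|\bq|^2\,\beta(z)\,\e^{-2G(z)} .
\end{equation}
In this case $Y=\bq^\perp\cdot\Lambda^{-1}\bx$, where $\perp$ denotes rotation by $\pi/2$, satisfies the same equations as $X$, and $\nabla X\cdot\nabla Y=0$. We may therefore let $U_j$ in (\ref{sim}) depend on $Y$ as well. This is the lens transformation \cite{tal}, and it leads to
\begin{equation}\label{man2}
iU_Z+U_{XX}+U_{YY}+2\epsilon|U|^2U=0 .
\end{equation}
The RWs of \cite{msk} correspond to solutions of (\ref{man2}) whose intensity does not depend on $Y$. We now construct solutions whose intensity does.

\subsection{Superposition rule}
As in \cite{dmkm}, we read (\ref{man2}) as a linear Schr\"odinger equation with the self-consistent potential $2\epsilon|U|^2$. Separation of variables, which also underlies the construction of dromions \cite{fs}, gives the product rule
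\begin{equation}\label{prod}
\left.\begin{aligned} iu_Z+u_{XX}+V(X,Z)u&=0\\ i\tilde u_Z+\tilde u_{YY}+\tilde V(Y,Z)\tilde u&=0\end{aligned}\right\}
\ \Longrightarrow\ \big(i\partial_Z+\partial_X^2+\partial_Y^2+V+\tilde V\big)(u\tilde u)=0 .
\end{equation}
The obstacle is that potentials add while intensities multiply. We remove it with a second set of waves that travel in the same potential and have constant total intensity.

Let the row vector $p(X,Z)\in\mathbb C^n$ be any smooth solution of (\ref{man1}) with $\epsilon=1$. Consider its Lax pair \cite{mana} at zero spectral parameter,
\begin{equation}\label{lax}
\Phi_X=\mathsf U\Phi,\quad \Phi_Z=\mathsf V\Phi,\qquad
\mathsf U=\begin{pmatrix}0&p\\-p^\dagger&0\end{pmatrix},\quad
\mathsf V=i\begin{pmatrix}|p|^2&p_X\\p_X^\dagger&-p^\dagger p\end{pmatrix}.
\end{equation}
The diagonal blocks of $\mathsf U_Z-\mathsf V_X+[\mathsf U,\mathsf V]$ vanish identically, and the other two vanish by (\ref{man1}). Hence (\ref{lax}) has a solution with any prescribed unitary value at one point. This solution is unitary everywhere, because $\mathsf U$ and $\mathsf V$ are anti-Hermitian.

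Let $a\in\mathbb C^{n+1}$ be the first row of $\Phi$ and $b$ the block of the remaining rows. Then
\[
a_X=pb,\qquad b_X=-p^\dagger a,\qquad a_Z=i|p|^2a+ip_Xb .
\]
It follows that $a_{XX}=p_Xb-|p|^2a$, and so
\begin{equation}\label{aux}
ia_Z+a_{XX}+2|p|^2a=0,\qquad |a|^2=1 .
\end{equation}
The first relation is the known link between the NLS and Kadomtsev--Petviashvili (KP) linear problems \cite{ks}. The second is what we need here.

Take a second solution $\tilde p(Y,Z)\in\mathbb C^{\tilde n}$ of the focusing system, with its own vector $\tilde a$, and set
\begin{equation}\label{super}
U(X,Y,Z)=\big(\,p(X,Z)\otimes\tilde a(Y,Z),\ \ a(X,Z)\otimes\tilde p(Y,Z)\,\big).
\end{equation}
By (\ref{prod}), each component solves the linear equation with potential $2|p|^2+2|\tilde p|^2$. Since $|a|=|\tilde a|=1$,
\begin{equation}\label{add}
|U|^2=|p(X,Z)|^2+|\tilde p(Y,Z)|^2 .
\end{equation}
We have proved the following rule. \emph{For any two solutions $p$ and $\tilde p$ of the focusing system (\ref{man1}), Eq. (\ref{super}) is an exact solution of (\ref{man2}) with $N=2n\tilde n+n+\tilde n$. Through (\ref{sim}) it solves (\ref{model}) whenever (\ref{ciso}) holds with $\epsilon=1$. Two scalar solutions give $N=4$.}

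For example, let $p$ be a scalar RW of order $J$ on a background of amplitude $\kappa$. It is generated from the plane wave by $J$ Darboux steps at one imaginary spectral value \cite{gll}. At zero spectral parameter each step multiplies $\Phi$, up to a constant, by $I-2\Pi$. Here $\Pi$ is an orthogonal projector whose entries are rational in $(X,Z)$, apart from the background phase. For the plane wave we can take $a=2^{-1/2}\e^{i\kappa^2Z}(\e^{i\kappa X},\e^{-i\kappa X})$. If $\tilde p$ is a RW of order $\tilde J$ and amplitude $\tilde\kappa$, each of the four components of (\ref{super}) is therefore a plane wave times a rational function.

The free parameters of the two RWs remain independent. When both are in their fully merged form, with heights $(2J+1)\kappa$ and $(2\tilde J+1)\tilde\kappa$ \cite{height}, and peak at the same $Z$, we get
\[
\max|U|^2=(2J+1)^2\kappa^2+(2\tilde J+1)^2\tilde\kappa^2
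\]
on the background $\kappa^2+\tilde\kappa^2$. Breathers, solitons and the Type-I and Type-II RWs used in \cite{msk} can be crossed in the same way.

\subsection{Fundamental crossed RW}
For $\epsilon=-1$ the Lax matrices are not anti-Hermitian, so the rule above does not apply. At first order, however, both signs can be treated directly. Fix $\kappa>0$ and, for real $k$, define
\begin{equation}\label{wk}
\tau=X^2+4\kappa^2Z^2+\frac1{4\kappa^2},\qquad w_k(X,Z)=1-\frac{1-2i(kX-2\kappa^2Z)}{(\kappa^2+k^2)\,\tau},
\end{equation}
\begin{equation}\label{FK}
F(X,Z)=(\ln\tau)_{XX}=\frac2\tau-\frac{4X^2}{\tau^2},\qquad K(X,Z)=-\frac{8\kappa XZ}{\tau^2}.
\end{equation}
Here $2F$ is the KP lump potential \cite{lump}, $w_k$ is the usual fundamental RW profile \cite{bar2}, and $w_0$ is the Peregrine profile.

The function $w_k\e^{ikX-ik^2Z}$ solves $iu_Z+u_{XX}+2Fu=0$ for every $k$. To check this, put $P=\tau w_k$ and $\partial=\partial_Z+2k\partial_X$. The equation is then
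\[
i(\tau\,\partial P-P\,\partial\tau)+\tau P_{XX}-2\tau_XP_X+P\tau_{XX}=0 .
\]
After multiplication by $\kappa^2+k^2$, the real and imaginary parts of the left side are
\[
8\kappa^2\tau+8(k^2X^2-4\kappa^4Z^2)-8(\kappa^2+k^2)X^2-2\quad\text{and}\quad \partial\tau-8kX+4(kX-2\kappa^2Z),
\]
and both vanish. Expanding $|w_k|^2$ gives
\begin{equation}\label{mod}
|w_k|^2=1+A_kF+B_kK,\qquad A_k=\frac{\kappa^2-k^2}{(\kappa^2+k^2)^2},\qquad B_k=\frac{2\kappa k}{(\kappa^2+k^2)^2}.
\end{equation}

Now choose four wave vectors at the corners of a square,
\[
(k_j,l_j)=(\kappa,\ell),\quad(-\ell,\kappa),\quad(-\kappa,-\ell),\quad(\ell,-\kappa),\qquad \ell\ge0,
\]
and set
\begin{equation}\label{cross}
U_j=h\,w_{k_j}(X,Z)\,w_{l_j}(Y,Z)\exp\!\big\{i[k_jX+l_jY+(8\epsilon h^2-\kappa^2-\ell^2)Z]\big\}.
\end{equation}
By (\ref{prod}), each $U_j$ solves the linear equation with potential $8\epsilon h^2+2F+2\tilde F$, where a tilde means evaluation at $(Y,Z)$. Since $A_k$ is even, $B_k$ is odd and $A_\kappa=0$, Eq. (\ref{mod}) gives
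\begin{align*}
|U_1|^2+|U_3|^2&=2h^2\big(1+A_\ell\tilde F+B_\kappa B_\ell K\tilde K\big),\\
|U_2|^2+|U_4|^2&=2h^2\big(1+A_\ell F-B_\kappa B_\ell K\tilde K\big).
\end{align*}
The mixed terms cancel in the sum, and the potential equals $2\epsilon|U|^2$ when $2\epsilon h^2A_\ell=1$. Hence (\ref{cross}) solves (\ref{man2}), with
\begin{equation}\label{amp}
h^2=\frac{\epsilon(\kappa^2+\ell^2)^2}{2(\kappa^2-\ell^2)},\qquad |U|^2=4h^2+\epsilon\,[F(X,Z)+F(Y,Z)] .
\end{equation}
The focusing case is $\ell<\kappa$ and the defocusing case is $\ell>\kappa$. The solution is smooth everywhere. As $Z\to\pm\infty$, each component approaches its plane wave uniformly in $X$ and $Y$. Equations (\ref{sim}), (\ref{vars}) and (\ref{cross}) give the fundamental crossed RW of (\ref{model}) under the constraint (\ref{ciso}).

\subsection{RW on a soliton stripe}
Three components suffice if the background is allowed to contain a stripe. Let $\epsilon=1$, $0<k<\kappa$ and $\mu^2=A_k^{-1}-\kappa^2>0$, and set
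\begin{equation}\label{stripe}
U_1=\kappa\,w_0\tanh(\mu Y)\,\e^{2i\kappa^2Z},\qquad
U_{2,3}=\frac{w_{\pm k}\sech(\mu Y)}{\sqrt{2A_k}}\,\e^{\pm ikX+i(2\kappa^2+\mu^2-k^2)Z}.
\end{equation}
The functions $\tanh\mu Y$ and $\e^{i\mu^2Z}\sech\mu Y$ solve the linear equation with potential $2\mu^2\sech^2\mu Y$. By (\ref{mod}),
\[
|U|^2=(\kappa^2+F)\tanh^2\mu Y+(A_k^{-1}+F)\sech^2\mu Y=\kappa^2+F+\mu^2\sech^2\mu Y .
\]
So (\ref{stripe}) solves (\ref{man2}), again by (\ref{prod}). In $U_2$ and $U_3$ the deviation from the stationary stripe decays in every direction of $(X,Y,Z)$.

\section{Characteristics of crossed vector RWs}
We now examine (\ref{cross}) for $\epsilon=1$. We take $S=0$, $\bq=(1,0)$, $Z_0=M_0/2$ and $\gamma=\gamma_0/2$, so that $X=x$, $Y=y$ and $Z=(M-M_0)/2$. The total intensity is
\begin{equation}\label{int}
\mathcal I=\mathcal I_b(z)\Big\{1+\frac{A_\ell}2\,[F(x,Z)+F(y,Z)]\Big\},\qquad \mathcal I_b=4h^2\rho_0^2\,\e^{\gamma_0z}.
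\end{equation}
Equation (\ref{FK}) shows that $F(x,Z)<F(0,Z)$ for $x\ne0$. In each transverse plane the maximum is thus attained only at $x=y=0$, where
\begin{equation}\label{axis}
\frac{\mathcal I}{\mathcal I_b}=1+\frac{C-1}{1+4\kappa^4[M(z)-M_0]^2},\qquad C=\left(\frac{3\kappa^2-\ell^2}{\kappa^2+\ell^2}\right)^2 .
\end{equation}
The RW is fully developed at the roots of $M(z)=M_0$. There the ratio $\mathcal I/\mathcal I_b$ equals $C$ at the centre. It tends to $(1+C)/2$ along the four arms and to $1$ along all other rays. For $\ell=0$ these three values are $9$, $5$ and $1$.

As for line RWs \cite{dai,msk}, the diffraction profile decides how often the event occurs. We use the four profiles considered in \cite{msk}, with all parameters positive.

\subsection{Case 1}
For $\beta=\beta_0\cos(\sigma z)\,\e^{\gamma_0z}$ we have
\[
M=\frac{\beta_0}{\gamma_0^2+\sigma^2}\big[\e^{\gamma_0z}(\gamma_0\cos\sigma z+\sigma\sin\sigma z)-\gamma_0\big].
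\]
The oscillations of $M$ grow without bound. The cross therefore recurs infinitely often, always with the same contrast $C$, on a growing background.

\subsection{Case 2}
For $\beta=\beta_1\e^{-\beta_0z}$ we have $M=(\beta_1/\beta_0)(1-\e^{-\beta_0z})$. If $M_0<\beta_1/\beta_0$, there is one event, at $z=-\beta_0^{-1}\ln(1-\beta_0M_0/\beta_1)$. If $M_0=\beta_1/\beta_0$, the cross approaches full contrast as $z\to\infty$ and does not decay. For larger $M_0$ it never reaches full contrast.

\subsection{Case 3}
For $\beta=\beta_1-\beta_0z$ the events lie at $z=\big(\beta_1\pm\sqrt{\beta_1^2-2\beta_0M_0}\,\big)/\beta_0$. There is a pair of crosses when $2\beta_0M_0<\beta_1^2$, and the two merge at equality.

\subsection{Case 4}
For $\beta=\beta_1-\beta_0z-\beta_2z^2/2$, the function $M$ is a cubic with extrema at $z_\pm=\big(-\beta_0\pm\sqrt{\beta_0^2+2\beta_1\beta_2}\,\big)/\beta_2$. Three distinct crosses occur on the real $z$ axis exactly when $M(z_-)<M_0<M(z_+)$.

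\section{Characteristics of dark crossed RWs}
For $\epsilon=-1$ we have $A_\ell<0$. Equations (\ref{int}) and (\ref{axis}) and the four cases above remain valid, but the centre is now the unique minimum of the intensity.

It is useful to express the solution through its background, which consists of four beams of equal amplitude $h$ and equal transverse wave number $k_0$. Write $(\kappa,\ell)=k_0(\cos\vartheta,\sin\vartheta)$. Then (\ref{amp}) and (\ref{axis}) become
\begin{equation}
\cos2\vartheta=\frac{\epsilon k_0^2}{2h^2},\qquad C=\Big(1+\frac{\epsilon k_0^2}{h^2}\Big)^2 .
\end{equation}
Thus every square arrangement of four equal beams with $0<k_0^2<2h^2$ carries a crossed RW. It is bright in a focusing medium and dark in a defocusing one. The angle $\vartheta$ fixes the orientation of the cross relative to the beams.

The dark RW is black when $k_0=h$, that is when $\ell=\sqrt3\,\kappa$. For $h=1$ its intensity is
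\begin{equation}
|U|^2=4-\frac{2(1+Z^2-X^2)}{(1+X^2+Z^2)^2}-\frac{2(1+Z^2-Y^2)}{(1+Y^2+Z^2)^2},
\end{equation}
which vanishes at $X=Y=Z=0$ and nowhere else. A dark line RW, by contrast, takes its minimum along a whole line.

\section{Classification of rational vector RWs}
We now drop all constraints on the coefficients and ask which rational solutions (\ref{model}) can have. We work on an interval where $\beta R\ne0$ and use $t$ as the evolution variable, with a dot for $d/dt$. The functions $\Psi_j=\e^{-G}\psi_j$ satisfy
\begin{equation}\label{lin}
i\Psi_{jt}+\Delta\Psi_j+V\Psi_j=0,\qquad V=2g(t)\sum_j|\Psi_j|^2,\qquad g=R\,\e^{2G}/\beta .
\end{equation}
The backgrounds are plane waves with arbitrary real wave vectors $\bk_j$ and a common curvature matrix $S$:
\begin{equation}\label{class}
\Psi_j=\frac{\e^{i\theta_j}\,r_j}{\sqrt{\det\Lambda}},\qquad
\theta_j=\tfrac14\bx\cdot S\Lambda^{-1}\bx+\bk_j\cdot\Lambda^{-1}(\bx-t\bk_j),\qquad r_j=\frac{P_j}{f}.
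\end{equation}
Here $P_j$ and $f$ are polynomials in $(x,y)$ of any degree, with coefficients analytic in $t$. We call such a solution a \emph{nondegenerate rational solution} if the following hold for all $t$ in some open interval.
\begin{itemize}
\item[(i)] The $r_j$ are bounded on $\mathbb R^2$. The polynomial $f$ is real and nonconstant. It has no real zero, no repeated factor, and no factor dividing all the $P_j$.
\item[(ii)] The highest-degree part of $f$ is not divisible by $x^2+y^2$. At a singular point of the complex curve $f=0$, no branch is tangent to $(1,\pm i)$.
\end{itemize}
Condition (ii) holds for a generic polynomial, and for every product of distinct linear factors without real zeros. It does not presuppose that the crests are straight.

\medskip\noindent\textbf{Theorem.} \emph{Every nondegenerate rational solution of (\ref{model}) is of one of two types, for suitable constants $\bq$, $\rho_0$ and $\epsilon$.}
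\begin{itemize}
\item[(a)] \emph{Line type. The $r_j$ depend on $\bx$ only through $X=\bq\cdot\Lambda^{-1}\bx$, and (\ref{cgen}) holds.}
\item[(b)] \emph{Crossed type. Each $r_j$ is a function of $(X,t)$ times a function of $(Y,t)$, and the total intensity depends on both $X$ and $Y$. In this case $S$ is a multiple of $I$, (\ref{ciso}) holds, and $N\ge4$.}
\end{itemize}
\emph{Conversely, for either sign $\epsilon$, type (a) occurs under (\ref{cgen}) for every $N\ge2$, and type (b) occurs under (\ref{ciso}) for every $N\ge4$.}
\medskip

The converse follows from Section 2. For (a), take $U_{1,2}=hw_{\pm k}\exp[\pm ikX+i(4\epsilon h^2-k^2)Z]$ with $2\epsilon h^2A_k=1$. For (b), take (\ref{cross}). Any further components may be set to zero.

We prove the direct statement in five steps, by a singularity analysis in the spirit of \cite{wtc}. We shrink the $t$ interval when needed, since the conclusions extend by analyticity. A bar on a rational function denotes conjugation of its coefficients. Substituting (\ref{class}) into (\ref{lin}) gives
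\begin{equation}\label{req}
i\mathcal D_jr_j+\Delta r_j+Vr_j=0,\qquad
\mathcal D_j=\mathcal D+2(\Lambda^{-1}\bk_j)\cdot\nabla,\qquad
\mathcal D=\partial_t+(S\Lambda^{-1}\bx)\cdot\nabla .
\end{equation}

\subsection{The poles lie on straight lines}
Write $V=Q/f^2$, where $Q=(2g/\det\Lambda)\sum_jP_j\bar P_j$, and put $D=f_x^2+f_y^2$. Multiplying (\ref{req}) by $f^3$ gives
\[
f^2(i\mathcal D_jP_j+\Delta P_j)-f\,(iP_j\mathcal D_jf+2\nabla P_j\cdot\nabla f+P_j\Delta f)+(2D+Q)P_j=0 .
\]
By (i), $f$ divides $2D+Q$, so $Q=-2D+Hf$ with a real polynomial $H$. Dividing by $f$, we find on the curve $f=0$ that
\[
2\nabla P_j\cdot\nabla f=(H-\Delta f-i\mathcal D_jf)P_j .
\]
The polynomial $\bar P_j$ obeys the same relation with $i$ replaced by $-i$. Hence $\nabla Q\cdot\nabla f=(H-\Delta f)Q$ on the curve, which is
\begin{equation}\label{key}
2\nabla D\cdot\nabla f=(3H-2\Delta f)\,D\qquad\text{on } f=0 .
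\end{equation}

Let $\zeta_\pm=x\pm iy$, and let the subscripts $\pm$ on $f$ and $D$ denote $\partial/\partial\zeta_\pm$. Then $D=4f_+f_-$. Suppose that $D=0$ at a smooth point of the curve, say $f_-=0$ and $f_+\ne0$. Near this point $\zeta_-$ is a coordinate on the curve, and the derivative of $D$ along the curve is $D'=D_--D_+f_-/f_+$. Therefore
\[
\nabla D\cdot\nabla f=2(f_+D_-+f_-D_+)=2f_+D'+DD_+/f_+ .
\]
So (\ref{key}) is a regular, linear, homogeneous differential equation for $D$, and $D$ vanishes along the whole branch. The curve then contains a line $\zeta_+=\text{const}$. Such a line has a real point, which contradicts (i).

The slope $d\zeta_+/d\zeta_-=-f_-/f_+$ is thus finite and nonzero at all smooth points. By (ii), the same is true on each branch at a singular point. It is also true on each branch at infinity, because there (ii) forces $\zeta_+$ and $\zeta_-$ to have poles of equal order. The slope is therefore holomorphic on the compact Riemann surface of each irreducible component, and so it is constant. Every component is a line.

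A complex line without real points has the form $\bn_l\cdot\bx=s_l$, where $\bn_l$ is a real unit vector and $s_l$ is not real. On a subinterval these data are analytic in $t$. On each line $\nabla D\cdot\nabla f=2D\Delta f$, since the tangential derivatives of $f$ vanish there. Equation (\ref{key}) then shows that $f$ divides $H-2\Delta f$. Hence $V-2\Delta\ln|f|$ is a polynomial in $\bx$. It is bounded, so
\begin{equation}\label{pot}
V=W(t)-2\sum_l(\bn_l\cdot\bx-s_l)^{-2}.
\end{equation}

\subsection{The lines are parallel or perpendicular}
Fix one line $\bn\cdot\bx=s$. Put $\nu=\bn\cdot\bx-s$ and $\eta=\bn^\perp\cdot\bx$, and define $\omega$ and $v$ by $\dot\bn=\omega\bn^\perp$ and $v=\dot s-\omega\eta$. In the variables $(\nu,\eta,t)$, Eq. (\ref{lin}) reads
\[
\Psi_{\nu\nu}-iv\Psi_\nu-i\omega\nu\Psi_\eta+(\mathcal H+V)\Psi=0,\qquad \mathcal H=i\partial_t-i\omega s\,\partial_\eta+\partial_\eta^2 .
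\]
Insert $V=-2\nu^{-2}+V_0+V_1\nu+\cdots$ and $\Psi_j=\alpha\nu^{-1}+\alpha_0+\alpha_1\nu+\cdots$. The orders $\nu^{-2}$, $\nu^{-1}$ and $\nu^0$ give
\begin{equation}\label{laur}
2\alpha_0=iv\alpha,\qquad 2\alpha_1=(\mathcal H+V_0)\alpha,\qquad
(\mathcal H+V_0)\alpha_0-iv\alpha_1-i\omega\alpha_\eta+V_1\alpha=0 .
\end{equation}
Choose $j$ with $\alpha\not\equiv0$, which is possible by (i). Eliminating $\alpha_0$ and $\alpha_1$, and computing $V_1$ from (\ref{pot}), we obtain on the chosen line
\begin{equation}\label{res}
4{\sum_l}'\frac{\bn\cdot\bn_l}{(\bn_l\cdot\bx-s_l)^3}=\frac{v_t+\omega^2s}{2}+2i\omega\frac{\alpha_\eta}{\alpha},
\end{equation}
where the sum runs over the other lines.

The right side has at most simple poles in $\eta$, so the triple poles on the left must cancel. Suppose that exactly $d\ge2$ lines meet at a point, with normals at angles $0=\chi_1<\dots<\chi_d<\pi$. Then
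\[
\sum_{l\ne i}\frac{\cos(\chi_l-\chi_i)}{\sin^3(\chi_l-\chi_i)}=0,\qquad i=1,\dots,d .
\]
These are the locus equations of \cite{cfv}, and their real solution is unique \cite{muller}. Indeed, they say that $\sum_{i<l}\sin^{-2}(\chi_l-\chi_i)$ is stationary. This function is strictly convex on the stated domain, and equally spaced angles make it stationary by symmetry. So the angles are equally spaced.

It follows that the set of lines not parallel to $\bn\cdot\bx=s$ is invariant under the reflection $\bx\mapsto\bx-2(\bn\cdot\bx-s)\bn$. Since $f$ is real, $\bn\cdot\bx=\bar s$ is also one of the lines, and the same set is invariant under the reflection in it. The product of the two reflections is a translation by $2(s-\bar s)\bn\ne0$. A finite set of lines can be invariant under this translation only if $\bn_l\cdot\bn=0$ for each of them.

With $\xi=\bn\cdot\bx$, we conclude that
\begin{equation}\label{two}
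f\propto\prod_{i=1}^{m}(\xi-\xi_i)\prod_{l=1}^{\tilde m}(\eta-\eta_l),\qquad m\ge1,\quad\tilde m\ge0 .
\end{equation}

\subsection{The components factorize}
By the first relation in (\ref{laur}), the Laurent series of $r_j$ at $\xi=\xi_i$ satisfies
\begin{equation}\label{loc}
\text{constant term}=i\,\Gamma_{ij}\times\text{residue},\qquad
\Gamma_{ij}=\tfrac12(\dot\xi_i-\omega\eta)-\bn\cdot\nabla\theta_j\big|_{\xi=\xi_i}.
\end{equation}
The factor $\Gamma_{ij}$ is affine in $\eta$, with slope $-\frac12(\omega+\bn^\perp\cdot S\Lambda^{-1}\bn)$. Since $r_j$ is bounded, $P_j$ has degree at most $\tilde m$ in $\eta$. The constant term and the residue therefore have finite limits as $\eta\to\infty$. For some $j$ the limit of the residue is not zero, because the double pole of $V$ has the fixed coefficient $-2$.

The slope must then vanish. This says $\bn^\perp\cdot(\dot\bn+S\Lambda^{-1}\bn)=0$, that is,
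\begin{equation}\label{dir}
\bn=\Lambda^{-1}\bq/|\Lambda^{-1}\bq|
\end{equation}
with a constant vector $\bq$. If $\tilde m>0$, the same holds for $\bn^\perp$ with a constant vector $\tilde\bq$.

Next consider any function $u=c+\sum_ia_i/(\xi-\xi_i)$ that satisfies (\ref{loc}) with numbers $\Gamma_i$ taking conjugate values at conjugate poles. Our $\Gamma_{ij}$ have this property. The function $\bar u=\bar c+\sum_ib_i/(\xi-\xi_i)$ satisfies (\ref{loc}) with $-\Gamma_i$ in place of $\Gamma_i$. So $u\bar u$ has no residues, and for real $\xi$
\begin{equation}\label{nores}
|u|^2=|c|^2+\sum_i\frac{a_ib_i}{(\xi-\xi_i)^2}.
\end{equation}
If $c=0$, then $\int|u|^2d\xi=0$ and $u=0$. The $m$ linear conditions (\ref{loc}) therefore determine the $a_i$ uniquely from $c$.

Applying this to $r_j$ at each real $\eta$, and then with $\xi$ and $\eta$ exchanged, we obtain
\begin{equation}\label{fact}
r_j=c_j(t)\,u_j(\xi,t)\,\tilde u_j(\eta,t),
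\end{equation}
where $u_j$ and $\tilde u_j$ tend to $1$ at infinity. If $\tilde m=0$, then $\tilde u_j=1$.

\subsection{The constraints are necessary}
Equation (\ref{req}) implies
\[
\mathcal D_j|r_j|^2+2\nabla\cdot\mathrm{Im}(\bar r_j\nabla r_j)=0 .
\]
Expand this in homogeneous terms at large $\bx$, away from the two axes. By (\ref{nores}) and (\ref{fact}), $|r_j|^2$ has no term of degree $-1$, and the divergence starts at degree $-3$. The operator $\mathcal D$ preserves degrees and $\mathcal D_j-\mathcal D$ lowers them by one. Hence $\mathcal D$ annihilates the part of $|r_j|^2$ of degree $-2$.

Sum over $j$ and use $\sum_j|r_j|^2=V\det\Lambda/(2g)$ together with (\ref{pot}) and (\ref{dir}). The result is
\[
\mathcal D\left[\frac{\det\Lambda}{g}\left(\frac{m\,|\Lambda^{-1}\bq|^2}{(\bq\cdot\Lambda^{-1}\bx)^2}+\frac{\tilde m\,|\Lambda^{-1}\tilde\bq|^2}{(\tilde\bq\cdot\Lambda^{-1}\bx)^2}\right)\right]=0,
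\]
where the second term is absent if $\tilde m=0$. Since $\mathcal D(\Lambda^{-1}\bx)=0$, the function $g$ is a constant multiple of $\det\Lambda\,|\Lambda^{-1}\bq|^2$. This is (\ref{cgen}), and the case $\tilde m=0$ is type (a).

If $\tilde m>0$, the same conclusion holds with $\tilde\bq$. Perpendicularity gives $\bq\cdot\Lambda^{-2}\tilde\bq=0$ identically in $t$. Expanding this rational identity at $t=0$ yields $\bq\cdot\tilde\bq=\bq\cdot S\tilde\bq=0$. So $\bq$ and $\tilde\bq$ are eigenvectors of $S$, with eigenvalues $S_1$ and $S_2$, say. Then $g$ is proportional both to $(1+S_2t)/(1+S_1t)$ and to its reciprocal. Hence $S_1=S_2$ and $g$ is constant, which is (\ref{ciso}).

\subsection{A cross needs four components}
Let $\tilde m>0$ and discard the components that vanish identically. After a lens transformation and a rotation we may take $S=0$, $\xi=x$, $\eta=y$ and $\bk_j=(k_j,l_j)$. By (\ref{nores}) we can write
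\[
|u_j|^2=1+\sum_i\frac{\pi_{ij}}{(\xi-\xi_i)^2},\qquad |\tilde u_j|^2=1+\sum_l\frac{\tilde\pi_{lj}}{(\eta-\eta_l)^2}.
\]
Comparing $V=2g\sum_j|c_ju_j\tilde u_j|^2$ with (\ref{pot}) gives, for all $i$ and $l$,
\begin{equation}\label{self}
\sum_j|c_j|^2\pi_{ij}=\sum_j|c_j|^2\tilde\pi_{lj}=-\frac1g,\qquad \sum_j|c_j|^2\pi_{ij}\tilde\pi_{lj}=0 .
\end{equation}
The vectors $(\pi_{ij})_j$ span a nonzero subspace of $\mathbb C^N$, and so do the vectors $(\tilde\pi_{lj})_j$. The two subspaces are orthogonal for a nondegenerate bilinear form, so their dimensions add up to at most $N$.

Suppose that $N\le3$. On a subinterval one of the subspaces, say the first, has dimension one. The normalization in (\ref{self}) then makes $\pi_{ij}=\pi_j$ independent of $i$. The number $\pi_j$ is real, because $|u_j|^2$ and $\sum_i(\xi-\xi_i)^{-2}$ are real. We show that $\pi_j$ is also independent of $j$, using the Calogero--Moser description of rational potentials \cite{kri,wil}.

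Let $\Xi=\mathrm{diag}(\xi_1,\dots,\xi_m)$ and $\bm1=(1,\dots,1)^T$, and define the matrix $L$ by
\[
L_{nn}=\dot\xi_n/2,\qquad L_{nl}=\frac{i}{\xi_n-\xi_l}\quad(n\ne l).
\]
For $c=1$ and $\Gamma_n=\dot\xi_n/2-k$, the conditions (\ref{loc}) on the residues of $u$ and $\bar u$ read
\[
i(L-k)\bm a=\bm1,\qquad -i(L^T-k)\bm b=\bm1 .
\]
The uniqueness proved after (\ref{nores}) holds for every real $k$, so \emph{$L$ has no real eigenvalue}. Put $\Omega=(L-k_j)^{-1}$. From $[\Xi,L]=i(\bm1\bm1^T-I)$ we get $[\Xi,\Omega]=-i(\bm a\bm b^T-\Omega^2)$. The left side has zero diagonal, so $\pi_{nj}=(\Omega^2)_{nn}$. Thus the matrix $E_j=(L-k_j)^{-2}-\pi_jI$ has zero diagonal, and
\begin{equation}\label{trace}
\tr(E_j\Xi^d)=0\qquad\text{for all $t$ and all } d\ge0 .
\end{equation}

With $\omega=0$, Eq. (\ref{res}) is the Calogero--Moser system $\ddot\xi_n=8\sum_{l\ne n}(\xi_n-\xi_l)^{-3}$. It has the Lax form \cite{moser,op}
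\[
\dot L=[\mathsf B,L],\qquad \dot\Xi=[\mathsf B,\Xi]+2L,
\]
where $\mathsf B_{nl}=2i(\xi_n-\xi_l)^{-2}$ for $n\ne l$ and $\mathsf B_{nn}=-\sum_{l\ne n}\mathsf B_{nl}$. Conjugation by the solution of $\dot T=\mathsf BT$, $T(t_0)=I$, takes $(L,\Xi)$ to $(L_0,\ \Xi_0+2(t-t_0)L_0)$, where the subscript $0$ denotes the value at $t_0$. In particular, $\pi_j=m^{-1}\tr(L-k_j)^{-2}$ is constant.

The left side of (\ref{trace}) is now a polynomial in $t$. Its coefficient of $t^d$ gives
\[
\sum_\lambda\big[(\lambda-k_j)^{-2}-\pi_j\big]\lambda^d=0\qquad\text{for all } d\ge0,
\]
where $\lambda$ runs over the eigenvalues of $L_0$ with multiplicity. By the Vandermonde determinant, $(\lambda-k_j)^{-2}=\pi_j$ for every eigenvalue.

Fix one eigenvalue $\lambda$. It is not real and $(\lambda-k_j)^2$ is real, so $k_j=\mathrm{Re}\,\lambda$. Hence $\pi_j=-(\mathrm{Im}\,\lambda)^{-2}$ for every $j$. The last equation of (\ref{self}) then gives $\sum_j|c_j|^2\tilde\pi_{lj}=0$, whereas this sum equals $-1/g$. The contradiction shows that $N\ge4$ and completes the proof. \hfill$\square$

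\section{Conclusion}
We have constructed exact vector RWs of the two-dimensional coupled vcNLS equations that do not reduce to line waves. In focusing media, any two scalar one-dimensional solutions can be crossed using four components, which gives crossed RWs of all orders. The fundamental crossed RW also exists in defocusing media, where it can be black at one point. Among nondegenerate rational solutions, lines and right-angled crosses are the only possibilities. Lines exist precisely under (\ref{cgen}) for $N\ge2$, and crosses precisely under (\ref{ciso}) with $N\ge4$. In particular, the total intensity of such a solution cannot return to its background in every transverse direction, so the arms of the cross are unavoidable in this class.

The classification does not cover repeated poles, components with different wavefront curvatures, or denominators that violate (ii), such as radially symmetric ones. We have not studied stability. Line RWs are known to be transversely unstable \cite{ac}, and the growth of perturbations during one crossed event remains to be determined.

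\end{document}
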